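\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric algebras of period four and $\Z/2$-graded cluster categories}
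\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cluster tilting object in a $2$-periodic triangulated category, such as a category of matrix factorizations, has an endomorphism algebra of period dividing $4$. We prove the converse for symmetric algebras in characteristic zero: every symmetric algebra of period dividing $4$ is the endomorphism algebra of a cluster tilting object in a $\Z/2$-graded dg category. It follows that an algebraic $2$-Calabi-Yau category with a cluster tilting object is $\Z/2$-graded if and only if its cluster-tilted algebra is symmetric. More generally, the category is $\Z/2N$-graded for some $N$ whenever this algebra is periodic. The obstructions to such a grading lie in Hochschild cohomology groups that need not vanish. We remove them by a degeneration theorem for the Connes differential of a periodic algebra, which we prove by comparing two estimates for its periodic cyclic homology over the $p$-adic integers.
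\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional algebra $\Lambda$ is {\it periodic} if $\Omega^n_{\Lambda^e}(\Lambda)\cong\Lambda$ for some $n>0$. The main conceptual source of such algebras is Eisenbud's theorem \cite{Eis}, by which the stable category of Cohen-Macaulay modules over a hypersurface is $2$-periodic. Auslander and Reiten \cite{AR} and Buchweitz \cite{Buch} accounted in this way for the periodicity of the preprojective algebras of Dynkin type. Dugas \cite{Dug} extended their argument to cluster tilting objects. For a $2$-cluster tilting object $T$ with $T[2]\cong T$, whose endomorphism algebra $\Lambda$ has no semisimple block, he showed that
\begin{equation}\label{dugas}
\Omega^4_{\Lambda^e}(\Lambda)\cong\Hom(T,T[-2]).
\end{equation}
In particular the symmetric algebras attached to hypersurfaces by Burban, Iyama, Keller and Reiten \cite{BIKR} have period dividing $4$.

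Many symmetric algebras of period $4$ have been found since, among them the weighted surface algebras of Erdmann and Skowro\'nski \cite{ES} and the Jacobian algebras of closed surfaces studied by Ladkani \cite{Lad}. No hypersurface appears in their construction. One is led to ask whether a $2$-periodic category is nevertheless responsible for their periodicity. We show that in characteristic zero this is always so. Moreover the category is periodic in the strong sense in which matrix factorizations are, namely on the level of complexes.

To make this precise, let $k$ be an algebraically closed field of characteristic zero and let $y$ be a variable of degree $-2$. We call a triangulated category {\it $\Z/2N$-graded} if it is equivalent to the perfect derived category $\per A$ of a dg algebra $A$ over $k[y^{\pm N}]$. Such a category satisfies $[2N]\cong Id$.

\begin{therm}\label{main1}
Let $\Lambda$ be a basic symmetric $k$-algebra with $\Omega^4_{\Lambda^e}(\Lambda)\cong\Lambda$. Then $\Lambda$ is the endomorphism algebra of a $2$-cluster tilting object in a Hom-finite $\Z/2$-graded triangulated category.
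\end{therm}

\begin{therm}\label{main2}
Let $\C$ be a Hom-finite, idempotent complete, algebraic $2$-Calabi-Yau triangulated $k$-category with a basic $2$-cluster tilting object $T$, and set $\Lambda=\Endo_{\C}(T)$.
\begin{enumerate}
\item $\C$ is $\Z/2$-graded if and only if $\Lambda$ is symmetric.
\item Suppose that $\Lambda$ is self-injective and has no semisimple block. Then $\C$ is $\Z/2N$-graded for some $N\geq1$ if and only if $\Lambda$ is periodic.
\end{enumerate}
\end{therm}

The closest earlier result is the derived Auslander-Iyama correspondence of Jasso and Muro \cite{JM} (see also \cite{JKM}), which we use in the last step of the proofs. It realizes an algebra as in Theorem \ref{main1} by a cluster tilting object $T$ in a unique algebraic triangulated category for which $[2]\cong Id$ on the subcategory $\add(T)$. It does not provide such an isomorphism on the whole category, nor a $k[y^{\pm1}]$-linear enhancement. Enhancements of this kind were studied by Hua and Keller \cite{HK} in connection with the contractibility of rational curves, and we return to their work in Section 5.

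Let $u\in\HH^4(\Lambda)$ be the class of one period of the bimodule resolution. To prove Theorem \ref{main1} one has to extend $yu$ to a solution $yu+y^2u_2+\cdots$ of the Maurer-Cartan equation, and there is an obstruction in $\HH^{2m+3}(\Lambda)$ for every $m\geq2$. In Section 2 we conjugate the Connes differential $B$ by $u^s$, with $s$ an indeterminate. Goodwillie's theorem on nilpotent ideals allows us to remove the first obstruction and to describe the resulting spectral sequence for generic $s$. The remaining obstructions are controlled by the point $s=\infty$. In Section 3 we show that the relevant rank does not drop there. As in the work of Kaledin \cite{Kal} and Mathew \cite{Mat} on Hodge-to-de Rham degeneration, this uses a Frobenius map at a large prime. Their theorem does not apply here, since $\Lambda$ is not smooth and its singularity category is not proper. The obstructions are removed in Section 4.

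All algebras called $\Lambda$ are finite-dimensional, modules are right modules, and $D=\Hom_k(-,k)$. We write $C^*$ and $C_*$ for normalized Hochschild complexes and $\{-,-\}$ for the Gerstenhaber bracket. Square brackets denote graded commutators of operators. A {\it periodicity class} of $\Lambda$ is an element $u\in\HH^4(\Lambda)$ represented by an exact sequence
\begin{equation}\label{period}
0\rightarrow\Lambda\rightarrow P_3\rightarrow P_2\rightarrow P_1\rightarrow P_0\rightarrow\Lambda\rightarrow0
\end{equation}
with finitely generated projective bimodules $P_i$. For self-injective $\Lambda$ this means that $u$ is invertible in Tate-Hochschild cohomology.

\section{Twisting the Connes differential}

In this section and the next, $\Lambda$ is a basic symmetric algebra without semisimple blocks and $u$ is a periodicity class. We fix a complete set $e_1,\ldots,e_r$ of primitive orthogonal idempotents and a symmetrizing form $\tau$ with $\tau(e_i)=0$ for all $i$. Such a form is obtained from an arbitrary one by subtracting a combination of characters of simple modules. This does not change the form on the socle, so it stays non-degenerate.

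Let $\D$ be the dg bounded derived category of $\Lambda$ and $\Sg=\D/\per\Lambda$ the dg singularity category. We put
$$H^i=\HH^i(\Sg),\qquad M^i=\HH_{-i}(\Sg),$$
and begin by recalling three known facts.

\medskip
(a) {\it Cohomology.} The category $\D$ is smooth \cite{ELS}. By \cite{Kel18}, $H$ is therefore the Tate-Hochschild cohomology of $\Lambda$, and the canonical map $\HH^*(\Lambda)\rightarrow H$ is induced by a morphism $C^*(\Lambda)[1]\rightarrow C^*(\Sg)[1]$ in the homotopy category of dg Lie algebras. This map is bijective in positive degrees and surjective in degree $0$, and $u$ is invertible in $H$.

\medskip
(b) {\it Homology.} The functor $\RHom:(\per\Lambda)^{\mathrm{op}}\otimes\D\rightarrow\per\,k$ identifies the mixed complex $C_*(\D)$ with the dual of $C_*(\Lambda)$, and there is a localization triangle of mixed complexes \cite{Kel99}
$$C_*(\Lambda)\longrightarrow C_*(\D)\longrightarrow C_*(\Sg)\stackrel{\delta}{\longrightarrow}C_*(\Lambda)[1].$$
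The duality is the Koszul duality for Hochschild homology of \cite[Appendix D]{VdB} and \cite{WAK}. To see its module structure, consider for $X\in D^b(\Lambda^e)$ the $\D$-bimodule
$$(N,N')\mapsto\RHom_\Lambda(N\otimes^L_\Lambda X,N')=\RHom_{\Lambda^e}(X,\Hom_k(N,N')).$$
As $\D$ is smooth, Hochschild homology of $\D$ commutes with $\RHom_{\Lambda^e}(X,-)$. By Koszul double duality it takes $\Hom_k(-,-)$ to $D\Lambda$. The above bimodule thus has Hochschild complex $\RHom_{\Lambda^e}(X,D\Lambda)=DC_*(\Lambda,X)$. Both this identification and the localization triangle are natural in $X$, so they are $\HH^*(\Lambda)$-linear on homology.

In particular $\HH_j(\D)=0$ for $j>0$, and
\begin{equation}\label{ends}
M^i\cong D\HH_i(\Lambda),\qquad M^{-1-i}\cong\HH_i(\Lambda)\qquad(i\geq1).
\end{equation}
Moreover $D\HH_0(\Lambda)\rightarrow M^0$ is surjective and $\delta:M^{-1}\rightarrow\HH_0(\Lambda)$ is injective. Let $\omega\in M^0$ be the image of $\tau$. The map $H\rightarrow M$, $z\mapsto z\omega$, is bijective in positive degrees because $\tau$ gives an isomorphism $\Lambda\cong D\Lambda$. Since $u$ is invertible, it is bijective in all degrees.

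\medskip
(c) {\it Calculus.} In characteristic zero the Hochschild cochains and chains of a dg algebra can be replaced by a strict dg calculus; see \cite{KS,DTT,Wil} and \cite[Theorem 8.2.1]{Tsy}. We apply this to the endomorphism algebra of a generator of $\Sg$. It gives a dg Gerstenhaber algebra $(\G,d)$ and a dg module $(\M,b)$ over the graded commutative dg algebra $\G$, with an operator $B$ of degree $-1$ such that $B^2=[b,B]=0$ and
\begin{equation}\label{cartan}
[[B,a],a']=\{a,a'\}\qquad\mbox{for $a,a'\in\G$ of even degree.}
\end{equation}
(We fix the sign of $B$ so that (\ref{cartan}) holds.) The dg Lie algebra $\G[1]$ is quasi-isomorphic to $C^*(\Sg)[1]$, the mixed complex $(\M,b,B)$ is quasi-isomorphic to $C_*(\Sg)$, and the induced operations on $H$ and $M$ are the usual ones.

\medskip
Choose any cocycle in $\G$ representing $u$, and call it $u$ as well. We replace $\G$ and $\M$ by their localizations at $u$. This leaves the cohomology unchanged, and the bracket and $B$ extend because they are differential operators. Now set
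$$v=u^{-2}\{u,u\},\qquad h=u^{-1}\{u,-\},\qquad L=u^{-1}[B,u]-\tfrac12v,$$
so that $[L,a]=h(a)$ for even $a\in\G$, and define
\begin{equation}\label{Bs}
B_s=B+sL+\tfrac12s^2v.
\end{equation}
By (\ref{cartan}) we have $B_q=u^{-q}Bu^q$ for all $q\in\Z$. Hence $B_s^2=[b,B_s]=0$ identically in $s$. We use a variable $\hbar$ of degree $2$, so that $(\M[[\hbar]],b+\hbar B)$ computes the negative cyclic homology of $\Sg$. Let $E\subseteq M^{-1}$ be the preimage under $\delta$ of the span of the classes of the $e_i$.

\begin{lemma}\label{good}
\begin{enumerate}
\item $\HP_*(\Lambda)$ is finite-dimensional, and $\HP_0(\Lambda)\rightarrow\HH_0(\Lambda)$ is injective with image spanned by the $e_i$.
\item $\HC^-_1(\Sg)\rightarrow M^{-1}$ is injective with image in $E$, and $\HC^-_0(\Sg)\rightarrow M^0$ is surjective.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} Goodwillie's theorem \cite{Good} gives $\HP_*(\Lambda)\cong\HP_*(\Lambda/\rad\Lambda)$, whence (1). Since $\HH_j(\D)=0$ for $j>0$, we have $\HC^-_1(\D)=0$ and $\HC^-_0(\D)=\HH_0(\D)$. The second equality gives the surjectivity in (2). The first shows that $\HC^-_1(\Sg)$ embeds in $\HC_0^-(\Lambda)=\HP_0(\Lambda)$, and we apply (1). $\Box$\\

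This already suffices to remove the first obstruction.

\begin{propos}\label{first}
\begin{enumerate}
\item $B\omega=L\omega=0$ in $M$. Hence $L(z\omega)=h(z)\omega$ for all $z\in H$ of even degree.
\item There is a central element $z\in\rad\Lambda$ with $\{u,u\}=u\{u,z\}$ in $\HH^7(\Lambda)$. For any such $z$, the periodicity class $u'=ue^{-z/2}$ satisfies $\{u',u'\}=0$.
\end{enumerate}
\end{propos}

\noindent
{\it Proof.} We first show that for $\xi\in M^0$,
\begin{equation}\label{inE}
L\xi\in E,\qquad\mbox{and}\qquad v\xi\in E\ \mbox{ if }L\xi=0.
\end{equation}
By Lemma \ref{good}, $\xi$ lifts to a cocycle $\tilde\xi$ for $b+\hbar B$; in particular $B\xi=0$. Since $(b+\hbar B_s)\tilde\xi=\hbar s(L+\frac12sv)\tilde\xi$, the element $\eta=(L+\frac12sv)\tilde\xi$ is a cocycle of degree $-1$ for $b+\hbar B_s$. Putting $s=0$ gives $L\xi\in E$. If $L\xi=0$, the injectivity in Lemma \ref{good}(2) gives $L\tilde\xi=(b+\hbar B)\zeta$ for some $\zeta$. Then
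$$s^{-1}\bigl(\eta-(b+\hbar B_s)\zeta\bigr)=\tfrac12v\tilde\xi-\hbar(L+\tfrac12sv)\zeta$$
is again a cocycle, and putting $s=0$ gives $v\xi\in E$.

By (\ref{ends}) there are perfect pairings $M^i\times M^{-1-i}\rightarrow k$ for $i\geq1$, for which $u$ is self-adjoint and $B$ is self-adjoint up to sign. They extend uniquely to all $i\in\Z$ so that $u$ remains self-adjoint, and then $\langle\omega,\gamma\rangle=\tau(\delta\gamma)$ for $\gamma\in M^{-1}$. Our choice of $\tau$ gives $\langle\omega,E\rangle=0$. For $\xi,\xi'\in M^0$ and $q\geq1$ we have
$$\langle B_q\xi,\xi'\rangle=\langle Bu^q\xi,u^{-q}\xi'\rangle=\pm\langle\xi,B_{-q}\xi'\rangle,$$
with a sign independent of $q$. Comparing coefficients, we obtain $\langle L\xi,\xi'\rangle=\mp\langle\xi,L\xi'\rangle$ and $\langle v\xi,\xi'\rangle=\pm\langle\xi,v\xi'\rangle$.

Now (\ref{inE}) gives $\langle L\omega,\xi'\rangle=0$ for all $\xi'$, which proves (1). The subspace of $M^0$ orthogonal to $LM^0$ is $\ker L$, and by (\ref{inE}) it is orthogonal to $v\omega$. Hence $v\omega=L(z\omega)=h(z)\omega$ for some $z\in H^0$, that is, $v=h(z)$. We lift $z$ to the centre of $\Lambda$ and subtract a combination of block idempotents to get $z\in\rad\Lambda$. Finally $\{u',u'\}=e^{-z}(\{u,u\}-u\{u,z\})=0$, since the bracket of two central elements vanishes. $\Box$\\

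We next describe the spectral sequence of $b+\hbar B_s$ for generic $s$. It is convenient to use the normal form of a filtered complex \cite{Bar}. Consider a mixed complex over a field whose cohomology groups $V^i$ are finite-dimensional. Homological perturbation transfers $b+\hbar B$ to a differential $\sum_{l\geq1}\hbar^l\partial_l$ on $V[[\hbar]]$, where $\partial_l$ has degree $1-2l$ and $\partial_1=B$. For an interval $I\subseteq\Z$ that is bounded above, $\partial=\sum\partial_l$ makes $V_I=\prod_{i\in I}V^i$ into a filtered $\Z/2$-graded complex.

Let $\mu(i,j)$ be the rank of the differential from degree $i$ to degree $j$ in the spectral sequence. We say that there are $\mu(i,j)$ {\it bars} from $i$ to $j$. Their {\it length} $i-j$ is odd and positive. If $I$ is finite, $V_I$ has a filtered basis in which $\partial$ matches one pair of vectors, of degrees $i$ and $j$, for each bar with $i,j\in I$, and kills all unmatched vectors. So the rank of $\partial$ on $V_I$ counts the bars inside $I$, and the cohomology counts the unmatched vectors. The latter statement also holds for $I=(-\infty,a]$, by passing to the limit.

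We say that an element of $V^i$ {\it survives $l$ steps} if it is the constant term of a cocycle modulo $\hbar^{l+1}$. These elements form a subspace whose codimension is the number of bars starting at $i$ of length less than $2l$.

Write $\mu_0$ for the multiplicities of $(\M,b,B)$ and $\mu$ for those of $(\M\otimes K,b,B_s)$, where $K=k(s)$. We call the corresponding bars {\it special} and {\it generic}. The transferred operators are polynomial in $s$, so the rank of $\partial$ on a finite interval, in either parity, can only drop at $s=0$.

\begin{propos}\label{bars}
For each $i$, the number of generic bars starting or ending at $i$ is $\dim M^i$. Every generic bar ending in an odd degree has length $1$.
\end{propos}

\noindent
{\it Proof.} Since $u^{-1}B_su=B_{s+1}$, we have $\mu(i+4,j+4)=\mu(i,j)$. So the generic bars have length at most some $\lambda$. Also $\mu_0(i+4q,j+4q)$ is the multiplicity of $(i,j)$ for $B_q$, which equals $\mu(i,j)$ for all but finitely many $q$. By (b), the special bars in positive degrees are dual to those in degrees $\leq-2$. Taking $q$ large we get
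\begin{equation}\label{sym}
\mu(i,j)=\mu(-1-j,-1-i).
\end{equation}

Choose $a\leq-2$ such that $\mu_0(i,j)=\mu(i,j)$ whenever $i\leq a$ and $i-j\leq\lambda$. A longer special bar starting at some $i\leq a$ would make the special rank exceed the generic rank on an interval $[c,a]$. Therefore
\begin{equation}\label{far}
\mu_0(i,j)=\mu(i,j)\qquad\mbox{for all }i\leq a\mbox{ and all }j.
\end{equation}
For $s=0$, the complex $M_{(-\infty,-2]}$ is the subcomplex $\prod_{j\geq1}\HH_j(\Lambda)$ of the complex computing $\HP_*(\Lambda)$, with parities reversed. By Lemma \ref{good}(1) its cohomology is finite-dimensional and vanishes in odd parity. So only finitely many of its basis vectors are unmatched, and none of these has odd degree. Only finitely many bars start in $(a,-2]$. Together with (\ref{far}) and the periodicity of $\mu$, this proves the first assertion.

Now take $c\ll a$, and let $\kappa$ be the number of generic bars that start at an odd degree in $[c,-2]$ and end below $c$. By (\ref{far}), the number of special bars of this kind is also $\kappa$. The preceding paragraph shows that the odd cohomology of $M_{[c,-2]}$ has dimension $\kappa$ for $s=0$. For generic $s$ its dimension is
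$$\kappa+\sum_{i\geq0,\ \ j\leq-3\ \mathrm{odd}}\mu(i,j).$$
By semicontinuity the sum is zero.

Finally suppose that $\mu(i,j)\neq0$ with $j$ odd and $i-j\geq3$. By periodicity we may assume $j=-3$ or $j=-1$. In the first case $i\geq0$, which we have just excluded. In the second case $i\geq2$, and (\ref{sym}) gives a bar from $0$ to $-1-i\leq-3$, which is excluded as well. $\Box$\\

\begin{coro}\label{exact}
\begin{enumerate}
\item The constant term of a cocycle of odd degree in $((\M\otimes K)[[\hbar]],b+\hbar B_s)$ has its class in $B_s(M\otimes K)$.
\item There is an integer $l_0$ such that, for all sufficiently large even $j$, every element of $\HH_j(\Lambda)$ that survives $l_0$ steps lies in $B\,\HH_{j-1}(\Lambda)$.
\end{enumerate}
\end{coro}

\noindent
{\it Proof.} Take $2l_0>\lambda$. In an odd degree, the space of elements surviving $l_0$ steps contains the image of $B_s$, and by the proposition these two spaces have the same dimension. This gives (1). Part (2) follows in the same way from (\ref{far}) and (\ref{ends}). $\Box$

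\section{A degeneration theorem}

We now assume in addition that $\{u,u\}=0$ in $\HH^7(\Lambda)$. Then $B_s$ acts on $M$ as the pencil $B+sL$. The purpose of this section is to show that half of this pencil keeps its rank at $s=\infty$.

\begin{therm}\label{degen}
For every even $i$, the rank of $L:M^i\rightarrow M^{i-1}$ equals the rank over $K$ of $B+sL:M^i\otimes K\rightarrow M^{i-1}\otimes K$.
\end{therm}

Let $\ell$ and $\rho$ be the ranks of $L$ and of $B+sL$ on $M^{-2}\oplus M^{-4}$. In each degree the first rank is at most the second, and both depend only on $i$ modulo $4$. So it suffices to prove $\rho\leq\ell$.

We begin by choosing an integral form. Regard $\Lambda$ as a linear category with objects $e_1,\ldots,e_r$, and choose a basis of morphisms that contains the $e_i$ and is adapted to the radical filtration. This filtration induces a decreasing filtration $F^\bullet$ of the Hochschild complex by total weight. A normalized chain of degree $j$ has weight at least $j$, so $C_*/F^i$ is concentrated in degrees less than $i$. Fix $w$ such that $F^w$ vanishes in degrees $\leq5$.

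There is a finitely generated subring $R\subset k$ over which $\Lambda$, its basis and the exact sequence (\ref{period}) are defined. Denote the $R$-form by $\Lambda_R$. By (\ref{period}), cap product with $u$ is an isomorphism $\HH_{j+4}(\Lambda_R)\rightarrow\HH_j(\Lambda_R)$ for $j\geq1$, where Hochschild homology is taken over $R$. After localizing $R$, we may therefore assume that all the homology modules of $C_*(\Lambda_R)$ and of $C_*(\Lambda_R)/F^w$ are free. Their formation then commutes with base change. For $q\geq0$, we use $u^q$ to regard the Connes differential
$$\beta_q:\HH_{4q+1}(\Lambda_R)\oplus\HH_{4q+3}(\Lambda_R)\longrightarrow\HH_{4q+2}(\Lambda_R)\oplus\HH_{4q+4}(\Lambda_R)$$
as a matrix over $R$ of fixed size. By (\ref{ends}) it equals $B-qL$, up to a sign independent of $q$.

Choose a nonzero $\rho\times\rho$ minor of $B-sL$. It is a polynomial of degree at most $\ell$, and we invert its leading coefficient in $R$. Under any homomorphism $R\rightarrow\F_p$ this polynomial stays nonzero, and it vanishes at $q$ to order at least $\rho-\rank(\beta_q\otimes\F_p)$. Hence
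\begin{equation}\label{drop}
\sum_{q=0}^{p-1}\bigl(\rho-\rank(\beta_q\otimes\F_p)\bigr)\leq\ell.
\end{equation}
The terms of this sum are non-negative and depend only on $q$ modulo $p$.

By Cassels' embedding theorem \cite{Cas}, $R$ embeds in $\Z_p$ for infinitely many primes $p$. Fix an integer $n\geq1$ and such an embedding with $p>4n+w$. We write $\Lambda_p=\Lambda_R\otimes_R\Z_p$, $C=C_*(\Lambda_p)$ and $T=\THH(\Lambda_p)$, all spectra being $p$-completed. Since $\pi_j\THH(\Z_p)=0$ for $0<j<2p-1$, the linearization map $T\rightarrow T\otimes_{\THH(\Z_p)}\Z_p=C$ is an isomorphism on $\pi_j$ for $j\leq2p-2$. We identify these groups. Composing the cyclotomic Frobenius of \cite{NS} with linearization gives a map
$$\Phi:T\longrightarrow C^{tC_p},$$
which is equivariant for $S^1\cong S^1/C_p$. Recall that $\pi_*\Z_p^{tC_p}=\F_p[t^{\pm1}]$ with $t\in\pi_{-2}$.

\begin{lemma}\label{low}
The map $\bigoplus_{j=0}^4\HH_j(\Lambda_p)\otimes\F_p[t^{\pm1}]\rightarrow\pi_*(C/F^{pw})^{tC_p}$ induced by $\Phi$ is injective.
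\end{lemma}

\noindent
{\it Proof.} The Frobenius of a filtered ring multiplies the filtration by $p$ \cite[\S3 and Appendix A]{AMMN}. So $\Phi$ induces a map
\begin{equation}\label{cartier}
(T/F^w)\otimes_{\THH(\Z_p)}\Z_p^{tC_p}\longrightarrow(C/F^{pw})^{tC_p}.
\end{equation}
We check on graded pieces that it is an equivalence. The action of $C_p$ on $\mathrm{gr}^iC$ is defined on the $p$-fold edgewise subdivision of the cyclic bar construction. This simplicial object is $i$-skeletal, so its realization commutes with the Tate construction. In simplicial degree $j$ it is the permutation module on the closed words of length $p(j+1)$ and weight $i$ in our basis. The fixed words are the $p$-th powers of words of length $j+1$, and all other orbits are free. Hence its Tate construction vanishes unless $p\mid i$, and otherwise it is free over $\Z_p^{tC_p}$ on the closed words of length $j+1$ and weight $i/p$. In simplicial degree $j$, the piece of weight $i/p$ of the source of (\ref{cartier}) is free on the same words. The map is the Tate diagonal, which sends each word to its $p$-th power. Thus (\ref{cartier}) is an equivalence.

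The homology of $C/F^w$ is free and lies in degrees less than $w\leq2p-2$. So a basis of it lifts uniquely to $\pi_*(T/F^w)$. The resulting map from a free $\THH(\Z_p)$-module to $T/F^w$ is a map of connective modules that becomes an equivalence over $\Z_p$. It is therefore an equivalence. By (\ref{cartier}), $\Phi$ takes our basis to a basis of $\pi_*(C/F^{pw})^{tC_p}$ over $\F_p[t^{\pm1}]$. It remains to note that $H_j(C/F^w)=\HH_j(\Lambda_p)$ for $j\leq4$. $\Box$\\

For the count below we need to detect a class of degree $j$ in degrees at most $p(j+w)$. The radical filtration alone does not give this bound, but periodicity does. Put
$$m=p(4n+w),\qquad C'=\tau_{<m}C,$$
where $\tau_{<m}$ denotes Postnikov truncation.

\begin{lemma}\label{high}
The map $\bigoplus_{j=1}^{4n}\HH_j(\Lambda_p)\otimes\F_p[t^{\pm1}]\rightarrow\pi_*(C')^{tC_p}$ induced by $\Phi$ is injective.
\end{lemma}

\noindent
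{\it Proof.} For a bimodule $X$ there is a Frobenius map $\THH(\Lambda_p,X)\rightarrow\THH(\Lambda_p,X^{\otimes p})^{tC_p}$, natural in $X$, where the tensor power is taken over $\Lambda_p$ \cite{KMN}. We apply this to $u^q:\Lambda_p\rightarrow S^{4q}\otimes\Lambda_p$ for $0\leq q<n$. After linearizing and dividing by $F^{pw}$ we obtain a commutative square
$$\begin{array}{ccc}
T&\stackrel{\Phi}{\longrightarrow}&C^{tC_p}\\[3pt]
{\scriptstyle u^q}\big\downarrow\ \ &&\big\downarrow\\[3pt]
S^{4q}\otimes T&\longrightarrow&\bigl((S^{4q})^{\otimes p}\otimes C/F^{pw}\bigr)^{tC_p}.
\end{array}$$
The right-hand map is induced by a $\Z_p$-linear $C_p$-equivariant map whose target has homology in degrees less than $4qp+pw\leq m$. So it factors through $(C')^{tC_p}$.

The lower map is the value at $Y=S^{4q}$ of a natural transformation $Y\otimes T\rightarrow(Y^{\otimes p}\otimes C/F^{pw})^{tC_p}$. Both sides are exact functors of the finite spectrum $Y$, because the Tate construction kills induced objects (cf.\ \cite[\S III.1]{NS}). Hence the lower map is a shift of the map in Lemma \ref{low}.

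Given a nonzero element of the source, choose $q$ maximal such that it has a nonzero component in one of the degrees $4q+1,\ldots,4q+4$. Then $u^q$ takes it to a nonzero element of $\bigoplus_{j=0}^4\HH_j(\Lambda_p)\otimes\F_p[t^{\pm1}]$. Lemma \ref{low} and the square show that its image under $\Phi$ is nonzero. $\Box$\\

\noindent
{\it Proof of Theorem \ref{degen}.} Let $\gamma$ be the minimal number of generators of the $\Z_p$-module $\pi_0(C')^{tS^1}$. We estimate $\gamma$ from both sides.

Let $\xi\in\HH_{j-1}(\Lambda_p)$, with $j\leq4n$ even. The class $B\xi\in\pi_jT$ lifts to $\pi_jT^{hS^1}$, since the Connes operator factors through the transfer $\Sigma T\rightarrow T^{hS^1}$. Hence $\Phi(B\xi)$ lifts to the homotopy fixed points of $S^1/C_p$ on $(C')^{tC_p}$. By \cite[Lemma II.4.2]{NS} these form the $p$-completion of $(C')^{tS^1}$. The latter is already $p$-complete, as its homotopy groups are finitely generated over $\Z_p$. So $t^{j/2}\Phi(B\xi)$ lies in the image of $\pi_0(C')^{tS^1}\rightarrow\pi_0(C')^{tC_p}$. Lemma \ref{high} and (\ref{drop}) now give
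\begin{equation}\label{lower}
\gamma\geq\sum_{q=0}^{n-1}\rank(\beta_q\otimes\F_p)\geq n\rho-\ell.
\end{equation}

On the other hand, the Tate spectral sequence gives a finite filtration of $\pi_0(C')^{tS^1}$ with one factor for each even $j$ with $0\leq j<m$. This factor is a quotient of $Z_j/B\,\HH_{j-1}(\Lambda_p)$, where $Z_j\subseteq\HH_j(\Lambda_p)$ consists of the permanent cycles. If $j<m-2l_0$, the elements of $Z_j$ survive $l_0$ steps in $C$. Corollary \ref{exact}(2) is an equality of subspaces defined over the fraction field of $R$, so it also holds over $\mathbb{Q}_p$. Thus, apart from a number of values of $j$ that is bounded independently of $n$ and $p$, the module $Z_j/B\,\HH_{j-1}(\Lambda_p)$ is contained in the torsion submodule of the cokernel of $B$.

The torsion submodule of the cokernel of $\beta_q$ is generated by $\rho-\rank(\beta_q\otimes\F_p)$ elements, and so is any subquotient of it. The integers $0\leq q<m/4$ meet each residue class modulo $p$ at most $n+w$ times. Since the ranks of the $\HH_j(\Lambda_p)$ are bounded, (\ref{drop}) yields
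\begin{equation}\label{upper}
\gamma\leq(n+w)\ell+c
\end{equation}
for a constant $c$ independent of $n$ and $p$. Combining (\ref{lower}) and (\ref{upper}) gives $n(\rho-\ell)\leq(w+1)\ell+c$ for every $n$. Hence $\rho\leq\ell$. $\Box$

\section{Periodic enhancements}

We return to the field $k$. An element $U=\sum_{j\geq1}y^ju_j$ with $u_j\in C^{2j+2}(\Lambda)$ has {\it curvature} $dU+\frac12\{U,U\}$. If the curvature vanishes modulo $y^m$, then its coefficient of $y^m$ is a cocycle. We denote the class of this cocycle by $o_m(U)\in\HH^{2m+3}(\Lambda)$. The same definitions apply in $\G$.

The following change of variables, a formal Legendre transform, relates this equation to the operator $B_s$. Let $x$ be a variable of degree $2$. For $W=\sum_{j\geq2}x^jw_j$ with $w_j\in\G^{2-2j}$, put
$$Q_W=dW+\tfrac12x^2v+xh(W)+\tfrac12\{W,W\}\in\G[[x]].$$
One may think of $Q_W$ as the curvature of $x\log u+W$.

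\begin{lemma}\label{legendre}
Let $U=yu+y^2u_2+\cdots$ with $u_j\in\G^{2j+2}$. Then there are a series $W$ as above and a series $X=yu+O(y^2)$ in $\G[[y]]$ such that $dU+\frac12\{U,U\}=Q_W(X)$.
\end{lemma}

\noindent
{\it Proof.} Write $W'=\partial W/\partial x$. Given $W$, the equation $X=yu\exp(W'(X))$ has a unique solution $X\in y\G[[y]]$. For $j\geq2$, the coefficient of $y^j$ in
$$X+W(X)-XW'(X)$$
is $u^jw_j$ plus an expression in $u,w_2,\ldots,w_{j-1}$. So we can choose $W$ recursively to make this series equal to $U$.

Let $\theta$ be a derivation of $\G[[y]]$ that is continuous and $k[[y]]$-linear. The equation for $X$ gives $\theta X=X\bigl(u^{-1}\theta u+\theta(W'(X))\bigr)$, and therefore
$$\theta U=Xu^{-1}\theta u+\sum_jX^j\theta w_j.$$
For $\theta=d$ this says that $dU=(dW)(X)$. For $\theta=\{a,-\}$ with $a$ even it says that $\{a,U\}=Xh(a)+\sum_jX^j\{a,w_j\}$. We use the latter with $a=U$, and then with $a=u$ and $a=w_j$. As the bracket is symmetric on even elements, we find
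$$\{U,U\}=X^2v+2X\,(hW)(X)+\{W,W\}(X).$$
The lemma follows. $\Box$\\

\begin{therm}\label{unobs}
Let $\Lambda$ be a symmetric algebra without semisimple blocks, and let $U=\sum_{j\geq1}y^ju_j$ with $u_j\in C^{2j+2}(\Lambda)$. Suppose that the curvature of $U$ vanishes modulo $y^m$ for some $m\geq3$, and that $u_1$ represents a periodicity class $u$. Then $o_m(U)\in\{u,\HH^{2m}(\Lambda)\}$.
\end{therm}

\noindent
{\it Proof.} An $L_\infty$-morphism carries solutions modulo $y^m$ to solutions modulo $y^m$, and it respects the classes of $u_1$ and $o_m$. By Morita invariance we may therefore assume that $\Lambda$ is basic. By (a) and (c) we may also replace $C^*(\Lambda)$ by $\G$, which we localize at the cocycle $u=u_1$. Since $m\geq3$ we have $\{u,u\}=0$ in cohomology, so Theorem \ref{degen} applies. Take $W$ as in Lemma \ref{legendre}. Then
$$Q_W=x^mo+O(x^{m+1}),$$
where $o$ is a cocycle and $u^mo$ represents $o_m(U)$.

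Put $\eps=s^{-1}$ and $\OO=k[\eps]_{(\eps)}\subset K$, and substitute $\hbar=\eps x$. Since $W/\hbar$ is divisible by $x$, we can conjugate by its exponential on $(\M\otimes K)[[x]]$. By (\ref{cartan}) and (\ref{Bs}) we get
\begin{equation}\label{nabla}
\nabla:=e^{-W/\hbar}(b+\hbar B_s)e^{W/\hbar}=b+x(L+\eps B)+[B,W]+\frac{Q_W}{\eps x}.
\end{equation}
In particular $\nabla=b+x(L+\eps B)+O(x^2)$. The coefficients of $1,x,\ldots,x^{m-2}$ in $\nabla$ preserve $\M\otimes\OO$, and so does the coefficient of $x^{m-1}$ once $\eps^{-1}o$ is subtracted.

We will use the following observation.
\begin{itemize}
\item[($*$)] If $c\in\M\otimes\OO$ is the constant term of a $\nabla$-cocycle of odd degree in $(\M\otimes K)[[x]]$, then its class lies in $(L+\eps B)(M\otimes\OO)$.
\end{itemize}
Indeed, multiplying by $e^{W/\hbar}$ and applying Corollary \ref{exact}(1) shows that the class lies in $(L+\eps B)(M\otimes K)$. By Theorem \ref{degen}, the map $L+\eps B$ from an even to an odd degree has the same rank over $K$ as at $\eps=0$. So its cokernel over $\OO$ is free, and ($*$) follows.

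Represent $\omega$ by a cycle in $\M^0$, also called $\omega$. We claim that for $2\leq l\leq m-1$ there is an element $\sigma\in(\M\otimes\OO)[x]$ of degree $0$ with constant term $\omega$ such that $\nabla\sigma\equiv0$ modulo $x^l$. For $l=2$ this holds because $(L+\eps B)\omega$ is a boundary, by Proposition \ref{first}(1). Suppose that it holds for some $l\leq m-2$. The coefficient $c$ of $x^l$ in $\nabla\sigma$ lies in $\M\otimes\OO$, and it is the constant term of the cocycle $x^{-l}\nabla\sigma$. By ($*$) we can write $c=(L+\eps B)\xi+b\xi'$ with $\xi,\xi'\in\M\otimes\OO$ and $b\xi=0$. Then $\sigma-x^{l-1}\xi-x^l\xi'$ proves the claim for $l+1$.

Now take $l=m-1$. The coefficient of $x^{m-1}$ in $\eps\nabla\sigma$ has the form $o\omega+\eps c'$ with $c'\in\M\otimes\OO$. Applying ($*$) and putting $\eps=0$, we see that the class of $o\omega$ equals $L(z\omega)$ for some $z\in H^{4-2m}$. By Proposition \ref{first}(1), the class of $o$ is $h(z)$. Since $\{u,u\}=0$ in $H$, we conclude that
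$$o_m(U)=u^{m-1}\{u,z\}=\{u,u^{m-1}z\},$$
and $u^{m-1}z\in H^{2m}=\HH^{2m}(\Lambda)$. $\Box$\\

\noindent
{\bf Remark.} Conjugating by an exponential in order to linearize the Maurer-Cartan equation is the standard device in theorems of Bogomolov-Tian-Todorov type; see \cite[\S4]{KKP}. There the hypothesis is that the spectral sequence of $b+\hbar B$ degenerates at its first page. In our situation it does not, and ($*$) takes the place of that hypothesis.\\

\begin{coro}\label{MC}
Let $\Lambda$ be a symmetric algebra without semisimple blocks, graded by a finite cyclic group $\langle g\rangle$, and let $u$ be a periodicity class that is homogeneous of degree $g$. Then there is an element $U=\sum_{j\geq1}y^ju_j$ of curvature zero in which $u_j\in C^{2j+2}(\Lambda)$ is homogeneous of degree $g^j$, and $u_1$ represents the product of $u$ with a central unit of trivial degree.
\end{coro}

\noindent
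{\it Proof.} The grading passes to the Hochschild complex and is respected by all operations. Take $z$ as in Proposition \ref{first}(2), a statement that is Morita invariant. As $\rad\Lambda$ is a graded ideal, we may replace $z$ by its component of trivial degree. Replacing $u$ by $ue^{-z/2}$, we obtain a homogeneous solution modulo $y^3$.

Given a homogeneous solution modulo $y^m$ with $m\geq3$, Theorem \ref{unobs} shows that the coefficient of $y^m$ in the curvature is $\{u_1,\zeta\}+d\zeta'$ for a cocycle $\zeta$ and a cochain $\zeta'$. We may take these to be homogeneous of degrees $g^{m-1}$ and $g^m$. Then $U-y^{m-1}\zeta-y^m\zeta'$ is a solution modulo $y^{m+1}$. Each coefficient is modified at most twice, so the process converges. $\Box$\\

To pass from this corollary to categories we use two results of Jasso and Muro \cite[Theorem A and \S4.5]{JM}, in the case $d=2$. Here $\Lambda$ is basic and self-injective.
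\begin{itemize}
\item[(JM1)] Let $A$ be a minimal $A_\infty$-algebra concentrated in even degrees, with $A^0=\Lambda$ and with an invertible element of degree $-2$. If the class in $\HH^4(\Lambda,A^{-2})$ of the restriction of $m_4$ to $\Lambda$ is a stable isomorphism $\Omega^4_{\Lambda^e}(\Lambda)\rightarrow A^{-2}$, then $A$ is a $2$-cluster tilting object of $\per A$.
\item[(JM2)] A dg algebra $A$ with $H^0A=\Lambda$ that is a $2$-cluster tilting object of $\per A$ and satisfies $A[2]\cong A$ is determined up to quasi-isomorphism by $\Lambda$ and the bimodule $H^{-2}A$.
\end{itemize}

\medskip
\noindent
{\it Proof of Theorem \ref{main1}.} The hypothesis implies that $\Lambda$ has a periodicity class and no semisimple block. Apply Corollary \ref{MC} with the trivial group. The operations $m_{2j+2}=y^ju_j$ for $j\geq1$, together with the multiplication, make $\Lambda[y^{\pm1}]$ into a minimal strictly unital $A_\infty$-algebra over the graded field $k[y^{\pm1}]$. It is quasi-isomorphic to a dg algebra $A$ over $k[y^{\pm1}]$. The category $\per A$ is Hom-finite and $\Z/2$-graded, and by (JM1) the object $A$ is $2$-cluster tilting with endomorphism algebra $\Lambda$. $\Box$\\

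\noindent
{\it Proof of Theorem \ref{main2}.} The Calabi-Yau property gives a bimodule isomorphism $\C(T,T[2])\cong D\Lambda$. So $\Lambda$ is symmetric if $[2]\cong Id$. For the remaining assertions we may assume that $\Lambda$ is self-injective. By \cite{KR}, the functor $\C(T,-)$ induces an equivalence from $\C/\add(T[1])$ to the module category of $\Lambda$. The object $T[2]$ has no nonzero summand in $\add(T[1])$, and its image $D\Lambda$ is isomorphic to $\Lambda$ as a module. Hence $T[2]\cong T$, and $I=\C(T,T[-2])$ is the bimodule inverse to $D\Lambda$. In the absence of semisimple blocks we have $\Omega^4_{\Lambda^e}(\Lambda)\cong I$ by (\ref{dugas}); see also \cite[Theorem A]{JM}. If $[2N]\cong Id$, then $\Omega^{4N}_{\Lambda^e}(\Lambda)\cong I^{\otimes N}\cong\Lambda$. This proves the forward implications.

For the converses, (JM2) reduces us to finding a dg algebra $A$ over $k[y^{\pm N}]$ as in that statement with $H^{-2}A\cong I$. If $\Lambda$ is symmetric, then $I\cong\Lambda$. We take the algebra constructed for Theorem \ref{main1} on the non-semisimple blocks and $k[y^{\pm1}]$ on each semisimple block. This proves (1).

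Suppose now that $\Lambda$ is periodic. Then a tensor power of $I$ is isomorphic to $\Lambda$, so $I$ is the twist of $\Lambda$ by an automorphism of finite order modulo inner automorphisms. In characteristic zero, an element of finite order in a quotient of a linear algebraic group lifts to an element of finite order. So there is an automorphism $g$ of some finite order $N$ such that $I\cong\Lambda g$ inside the skew group algebra $\Lambda'=\Lambda\rtimes\langle g\rangle$.

We check that $\Lambda'$, with its natural grading by $\langle g\rangle$, satisfies the hypotheses of Corollary \ref{MC}. Evaluation at $1$ defines a linear form $\tau$ on $\Lambda g^{-1}\cong D\Lambda$ with $\tau(a\xi)=\tau(\xi a)$ for $a\in\Lambda$. Taking $\xi=g^{-1}$ shows that $\tau$ is $g$-invariant. Its extension by zero is therefore a symmetrizing form on $\Lambda'$. A simple projective $\Lambda'$-module would restrict to a semisimple projective $\Lambda$-module, so $\Lambda'$ has no semisimple block.

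Let $u\in\HH^4(\Lambda,\Lambda g)$ be the class of an isomorphism $\Omega^4_{\Lambda^e}(\Lambda)\cong\Lambda g$. The cup product on $\HH^*(\Lambda,\Lambda')$ is commutative up to the group action \cite{BW}, so $u\cup u=g(u)\cup u$. Multiplication by $u$ is injective in positive degrees, whence $g(u)=u$. Thus $u$ is a morphism $\Lambda\rightarrow\Lambda g[4]$ of equivariant bimodules with perfect cone. By induction to $\Lambda'$ it gives a periodicity class of degree $g$.

Corollary \ref{MC} now provides a $k[y^{\pm1}]$-linear minimal $A_\infty$-structure on $\Lambda'[y^{\pm1}]$. Since $u_j$ has degree $g^j$, the subspace
$$A=\bigoplus_{j\in\Z}\Lambda g^jy^j$$
is an $A_\infty$-subalgebra, and it is linear over $k[y^{\pm N}]$. We have $A^0=\Lambda$ and $A^{-2}\cong I$, and the restriction of $m_4$ to $\Lambda$ represents $u$ up to a central unit. By (JM1), a dg model of $A$ over $k[y^{\pm N}]$ has the required properties. $\Box$

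\section{Examples and concluding remarks}

Theorem \ref{main2} applies to Amiot's cluster category of any Jacobi-finite quiver with potential \cite{Am}. In this case it also says that a symmetric Jacobian algebra is a hypersurface in its Ginzburg dg algebra.

\begin{coro}\label{ginz}
Let $\Pi$ be the Ginzburg dg algebra of a Jacobi-finite quiver with potential, and let $\Lambda=H^0\Pi$. The cluster category of $\Pi$ is $\Z/2$-graded if and only if $\Lambda$ is symmetric. In that case $\Pi$ is quasi-isomorphic to a dg algebra $\Pi'$ over $k[y]$ with $\Pi'\otimes^L_{k[y]}k\simeq\Lambda$.
\end{coro}

\noindent
{\it Proof.} The first statement is Theorem \ref{main2}(1). The algebra $\Pi$ is the non-positive truncation of its derived endomorphism algebra in the cluster category (see \cite{Am} and \cite[Lemma 5.12]{HK}). By (JM2), the latter is quasi-isomorphic to the dg algebra $A$ over $k[y^{\pm1}]$ constructed above. The truncation $\Pi'$ of $A$ is a dg algebra over $k[y]$ with cohomology $\Lambda[y]$. $\Box$\\

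Hua and Keller \cite[Theorem C]{HK} give two necessary conditions for the contractibility of a noncommutatively rigid rational curve in a Calabi-Yau threefold. The first is that its derived deformation algebra is linear over $k[y]$, and the second is that the zeroth cohomology of this algebra is symmetric. They conjecture that the first condition is also sufficient. When the derived deformation algebra is a Ginzburg algebra, Corollary \ref{ginz} shows that the second condition, which concerns a finite-dimensional algebra, already produces a $k[y]$-linear model.

For a class of examples in which no singularity is given in advance, take a triangulation of a closed oriented surface with punctures, other than a sphere with at most four punctures. Ladkani \cite{Lad} proved that the Jacobian algebra of the associated potential is finite-dimensional and symmetric. Hence the cluster categories of all these surfaces are $\Z/2$-graded. Likewise, Theorem \ref{main1} realizes every periodic weighted surface algebra of \cite{ES} in a $\Z/2$-graded category.

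\vspace{2mm}
We close with some questions that are not answered here. One would like to know whether every symmetric algebra of even period $d+2$ comes from a $d$-cluster tilting object in a $\Z/d$-graded category. The value $4$ is essential at the end of the proof of Proposition \ref{bars}. For larger periods that argument allows longer bars, and the count in Section 3 would have to include higher differentials. Characteristic zero is needed for (c) and for Goodwillie's theorem, and we do not know whether Theorem \ref{main1} holds in positive characteristic.

Finally, Theorem \ref{main2}(2) assumes that the cluster-tilted algebra is periodic, and not merely that its simple modules are. Enomoto \cite{Eno} has shown that these conditions differ for general algebras of twisted period $4$. Our results do not decide whether they can differ for symmetric algebras or for self-injective Jacobian algebras. For the latter, and in particular for the $3$-preprojective algebras about which Dugas asks in \cite[\S4]{Dug}, they show that periodicity of the algebra is equivalent to the existence of a periodic enhancement of the whole cluster category.

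\begin{thebibliography}{99}

\bibitem{Am} C. Amiot, {\it Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009), 2525--2590.

\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, {\it On the Beilinson fiber square}, Duke Math. J. 171 (2022), 3707--3806.

\bibitem{AR} M. Auslander and I. Reiten, {\it $D$Tr-periodic modules and functors}, CMS Conf. Proc. 18 (1996), 39--50.

\bibitem{Bar} S. Barannikov, {\it The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem{BW} B. Briggs and S. Witherspoon, {\it Hochschild cohomology of twisted tensor products}, Math. Z. 301 (2022), 1237--1257.

\bibitem{Buch} R.-O. Buchweitz, {\it Finite representation type and periodic Hochschild (co-)homology}, Contemp. Math. 229 (1998), 81--109.

\bibitem{BIKR} I. Burban, O. Iyama, B. Keller and I. Reiten, {\it Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. 217 (2008), 2443--2484.

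\bibitem{Cas} J. W. S. Cassels, {\it An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976), 193--198.

\bibitem{DTT} V. Dolgushev, D. Tamarkin and B. Tsygan, {\it Formality of the homotopy calculus algebra of Hochschild (co)chains}, arXiv:0807.5117.

\bibitem{Dug} A. Dugas, {\it Periodicity of $d$-cluster-tilted algebras}, J. Algebra 368 (2012), 40--52.

\bibitem{Eis} D. Eisenbud, {\it Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem{ELS} A. Elagin, V. Lunts and O. Schn\"urer, {\it Smoothness of derived categories of algebras}, Mosc. Math. J. 20 (2020), 277--309.

\bibitem{Eno} H. Enomoto, {\it A counterexample to the periodicity conjecture for finite-dimensional algebras}, arXiv:2609.09732.

\bibitem{ES} K. Erdmann and A. Skowro\'nski, {\it Weighted surface algebras}, J. Algebra 505 (2018), 490--558.

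\bibitem{Good} T. Goodwillie, {\it Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985), 187--215.

\bibitem{HK} Z. Hua and B. Keller, {\it Cluster categories and rational curves}, arXiv:1810.00749.

\bibitem{JKM} G. Jasso, B. Keller and F. Muro, {\it The Donovan--Wemyss conjecture via the derived Auslander--Iyama correspondence}, arXiv:2301.11593.

\bibitem{JM} G. Jasso and F. Muro, {\it The derived Auslander--Iyama correspondence}, with an appendix by B. Keller, arXiv:2208.14413.

\bibitem{Kal} D. Kaledin, {\it Spectral sequences for cyclic homology}, Progr. Math. 324 (2017), 99--129.

\bibitem{KKP} L. Katzarkov, M. Kontsevich and T. Pantev, {\it Hodge theoretic aspects of mirror symmetry}, arXiv:0806.0107.

\bibitem{Kel99} B. Keller, {\it On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999), 1--56.

\bibitem{Kel18} B. Keller, {\it Singular Hochschild cohomology via the singularity category}, corrected version, arXiv:1809.05121.

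\bibitem{KR} B. Keller and I. Reiten, {\it Cluster-tilted algebras are Gorenstein and stably Calabi-Yau}, Adv. Math. 211 (2007), 123--151.

\bibitem{KS} M. Kontsevich and Y. Soibelman, {\it Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Lecture Notes in Phys. 757 (2009), 153--219.

\bibitem{KMN} A. Krause, J. McCandless and T. Nikolaus, {\it Polygonic spectra and TR with coefficients}, arXiv:2302.07686.

\bibitem{Lad} S. Ladkani, {\it On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

\bibitem{Mat} A. Mathew, {\it Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. 24 (2020), 2675--2708.

\bibitem{NS} T. Nikolaus and P. Scholze, {\it On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem{Tsy} B. Tsygan, {\it Noncommutative calculus and operads}, arXiv:1210.5249.

\bibitem{VdB} M. Van den Bergh, {\it Calabi-Yau algebras and superpotentials}, Selecta Math. 21 (2015), 555--603.

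\bibitem{WAK} Y. Wang, U. Arunachalam and B. Keller, {\it On the Hochschild homology of singularity categories}, C. R. Math. Acad. Sci. Paris 360 (2022), 491--496.

\bibitem{Wil} T. Willwacher, {\it The homotopy braces formality morphism}, arXiv:1109.3520.

\end{thebibliography}

\end{document}
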